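\documentclass[10pt,letterpaper]{article}

\usepackage[letterpaper,left=1in,right=1in,top=1.5in,bottom=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage[colorlinks]{hyperref}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\we}{\simeq}
\newcommand{\iso}{\cong}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
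\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of $\bE_\infty$-descendability in characteristic $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
    \noindent
    We give a short proof of the theorem of Antieau and Stefanich that faithfully flat algebras
    over a Noetherian $\bQ$-algebra of finite Krull dimension are $\bE_\infty$-descendable.
    Obstruction theory is replaced by a count of degrees, which also shows that all but finitely
    many stages of the $\Tot$-tower are split square-zero extensions.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring and let $S$ be a commutative $R$-algebra. The derived tensor powers
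of $S$ form the \v{C}ech complex $S^\bullet$, whose partial totalizations
$$T_n=\Tot^n(S^\bullet)=\lim_{[k]\in\Delta_{\leq n}}S^{\otimes_R(k+1)}$$
form a tower in the $\infty$-category $\CAlg(\D(R))$ of $\bE_\infty$-$R$-algebras. The map
$R\rightarrow S$ is descendable, in the sense of Mathew~\cite{mathew-galois}, when
$\{R\}\rightarrow\{T_n\}_n$ is an equivalence of pro-$R$-modules. Antieau and
Stefanich~\cite{antieau-stefanich} call it $\bE_\infty$-descendable when
$\{R\}\rightarrow\{T_n\}_n$ is already an equivalence in $\Pro(\CAlg(\D(R)))$.

Raynaud and Gruson~\cite{raynaud-gruson} proved that the projective dimension of a flat module over
a Noetherian ring is bounded by the Krull dimension. When the latter is finite, it follows that
faithfully flat maps are descendable; this observation of Iyengar is recorded
in~\cite[Thm.~3.13]{mathew-examples}. Our subject is the multiplicative refinement, which is the
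first main theorem of~\cite{antieau-stefanich} (Theorems~1.1 and~6.9 there).

\begin{theorem}[Antieau--Stefanich, Theorem~\ref{thm:main}]\label{thm:main_intro}
    Let $R$ be a Noetherian $\bQ$-algebra with $\dim R<\infty$ and let $S$ be a faithfully flat
    commutative $R$-algebra. Then $R\rightarrow S$ is $\bE_\infty$-descendable.
\end{theorem}

As far as we know, the only earlier proof is the original one. It removes the negative homotopy
groups of some $T_n$ by a transfinite sequence of pushouts along maps of free algebras, alternating
between two constructions. Each pushout is controlled by Tor-amplitude estimates, which rest on a
lemma of Mathew and Mondal~\cite[Lem.~6.4]{antieau-stefanich}. The outcome is a retraction
$T_n\rightarrow R$, and a separate criterion~\cite[Prop.~2.3]{antieau-stefanich} converts it into a
pro-equivalence.

We show that nothing has to be removed if one goes about twice as far up the tower.

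\begin{proposition}[Proposition~\ref{prop:square_zero}]\label{prop:square_zero_intro}
    Let $R\rightarrow S$ be a faithfully flat map of commutative $\bQ$-algebras and assume that
    all flat $R$-modules have projective dimension at most $d$. For $m>2d$, the algebra $T_m$ is a
    split square-zero extension of $R$. If also $m>n+d$, then $T_m\rightarrow T_n$ factors through
    $R$ in $\CAlg(\D(R))$.
\end{proposition}

The argument is as follows. Polynomial differential forms give a strictly commutative model $A_m$
of $T_m$ which lives in cohomological degrees $[0,m]$. Its cohomology consists of $R$ in degree $0$
and a flat module in degree $m$. A projective resolution of that module, placed in degrees
$[m-d,m]$, is a complex $P$ with a quasi-isomorphism $R\oplus P\rightarrow A_m$. Products of two
elements coming from $P$ vanish in $A_m$ when $2(m-d)>m$, and $P$ maps to zero in $A_n$ when
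$m-d>n$. These two inequalities give the two assertions.

Thus the free algebras, the Tor-amplitude estimates, the transfinite sequence of algebras, and the
retraction criterion all drop out, and we use no result of~\cite{antieau-stefanich}. Both proofs
need the Raynaud--Gruson bound, of which we include a short proof. The original argument does find
a retraction at an earlier stage, $\max(1,d)$ rather than $2d+1$, but the stage plays no part in
Theorem~\ref{thm:main_intro}.

The tools come from rational homotopy theory. The tower $\{T_n\}_n$ is dual to the sequence of
iterated fiberwise joins studied by Schwarz~\cite{schwarz}, and polynomial forms are those of
Sullivan~\cite{sullivan}. The closest construction we know is due to
Carrasquel-Vera~\cite[Lem.~5, Prop.~7]{carrasquel}, who, following ideas of Cornea, uses forms on
the interval to build models of iterated joins with bounded nilpotency. The count of degrees is a
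version, over $R$, of the classical fact that an $(r-1)$-connected complex of dimension less than
$2r$, where $r\geq 2$, is rationally a wedge of spheres. What we add is that this count applies to
the descent tower, with projective dimension governing the connectivity, and that it handles the
transition maps as well.

\paragraph{Outline.}
Section~\ref{sec:model} describes the tower and its strict model. The theorem is proved in
Section~\ref{sec:main}, and the Raynaud--Gruson bound in Section~\ref{sec:flat}.

\section{A strict model of the $\Tot$-tower}\label{sec:model}

In this section, $R\rightarrow S$ is a faithfully flat map of commutative rings. Unadorned tensor
products are over $R$, complexes are graded cohomologically, and a cdga is a commutative
differential graded $R$-algebra. We use two standard facts.
\begin{enumerate}
    \item[(1)] Let $\Pscr_n$ be the poset of nonempty subsets of $[n]=\{0,\ldots,n\}$. Restriction
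        along the evident functor $\Pscr_n\rightarrow\Delta_{\leq n}$ does not change
        limits~\cite[Lem.~1.2.4.17]{ha}. Hence $T_n\we\lim_{J\in\Pscr_n}S^{\otimes J}$, and
        $T_{n+1}\rightarrow T_n$ is restriction along $\Pscr_n\subseteq\Pscr_{n+1}$.
    \item[(2)] A cdga functorially determines an object of $\CAlg(\D(R))$ with the same underlying
        complex and multiplication~\cite[Sec.~7.1.4]{ha}. In $\CAlg(\D(R))$, equivalences and
        limits are detected in $\D(R)$, the object $R$ is initial, and coproducts are derived
        tensor products~\cite[Sec.~3.2]{ha}.
\end{enumerate}
The first two lemmas are well known; compare~\cite[Sec.~2.1]{mnn}.

\begin{lemma}\label{lem:join}
    For $n\geq 0$, there is a pullback square
    \[
    \begin{tikzcd}
        T_{n+1}\arrow{r}\arrow{d} & S\arrow{d}\\
        T_n\arrow{r} & T_n\otimes S
    \end{tikzcd}
    \]
    in $\CAlg(\D(R))$, where the left arrow is the transition map and the arrows into
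    $T_n\otimes S$ are the coproduct inclusions.
\end{lemma}

\begin{proof}
    Let $U\subseteq\Pscr_{n+1}$ consist of the subsets which meet $[n]$ and let $V$ consist of
    those which contain $n+1$. Every chain in $\Pscr_{n+1}$ lies in $U$ or in $V$, so $T_{n+1}$ is
    the fiber product of the limits of $S^{\otimes J}$ on $U$ and on $V$ over the limit on
    $U\cap V$. Since $U\iso\Pscr_n\times\{0<1\}$, the limit on $U$ is $T_n$. Since $V$ has least
    element $\{n+1\}$, the limit on $V$ is $S$. The limit on $U\cap V\iso\Pscr_n$ is
    $T_n\otimes S$, because $-\otimes S$ preserves finite limits. The two restriction maps are
    the limits over $J\in\Pscr_n$ of the inclusions
    $S^{\otimes J}\rightarrow S^{\otimes J}\otimes S\leftarrow S$.
\end{proof}

\begin{lemma}\label{lem:cohomology}
    For $n\geq 1$, the unit $R\rightarrow\HH^0(T_n)$ is an isomorphism, the module
    $\HH^n(T_n)\iso(S/R)^{\otimes(n+1)}$ is flat, and $\HH^i(T_n)=0$ for $i\neq 0,n$.
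\end{lemma}

\begin{proof}
    By faithful flatness, $\Tor_1^R(S/R,N)\iso\ker(N\rightarrow S\otimes N)=0$ for every module
    $N$, so $S/R$ is flat. Put $I_n=\fib(R\rightarrow T_n)$, so that $I_0\we(S/R)[-1]$. By
    Lemma~\ref{lem:join}, $I_{n+1}$ is the total fiber of the square obtained by tensoring
    $R\rightarrow T_n$ with $R\rightarrow S$, which is $I_n\otimes I_0$. Hence
    $I_n\we(S/R)^{\otimes(n+1)}[-n-1]$, and the long exact sequence gives the result.
\end{proof}

\begin{lemma}\label{lem:model}
    If $R$ is a $\bQ$-algebra, then $\{T_n\}_n$ is represented by a tower of cdgas $\{A_n\}_n$ in
    which $A_n$ is concentrated in degrees $[0,n]$.
\end{lemma}

\begin{proof}
    Let $\Omega=\bQ[t]\oplus\bQ[t]\,\dt$ be the polynomial de Rham complex of the interval. It
    lives in degrees $0$ and $1$, and $\bQ\rightarrow\Omega$ is a quasi-isomorphism. Set $A_0=S$.
    Given $A_n$, let $C=A_n\otimes S$, which represents $T_n\otimes S$ because $S$ is flat, and
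    define
    $$A_{n+1}=\{(a,s,\omega)\in A_n\times S\times(C\otimes_{\bQ}\Omega)\ :\
    \omega(0)=a\otimes 1,\ \omega(1)=1\otimes s\}.$$
    Here $\omega(i)$ is obtained by setting $t=i$ and $\dt=0$. This is a cdga concentrated in
    degrees $[0,n+1]$.

    By definition, $A_{n+1}$ is the strict pullback of
    $A_n\times S\rightarrow C\times C\leftarrow C\otimes_{\bQ}\Omega$. The second map is
    surjective, as it sends $c_0(1-t)+c_1t$ to $(c_0,c_1)$. The strict pullback is therefore a
    pullback in $\D(R)$, and so in $\CAlg(\D(R))$. The quasi-isomorphism
    $C\rightarrow C\otimes_{\bQ}\Omega$ identifies the second map with the diagonal of $C$. Thus
    the projection $A_{n+1}\rightarrow A_n$ represents
    $T_n\times_{T_n\otimes S}S\rightarrow T_n$, which is the transition map by
    Lemma~\ref{lem:join}.
\end{proof}

\section{Descendability in characteristic $0$}\label{sec:main}

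We now carry out the count of degrees. For a complex $P$ of $R$-modules, the split square-zero
extension $R\oplus P$ is the cdga with product $(r,x)(r',x')=(rr',rx'+r'x)$.

\begin{proposition}\label{prop:square_zero}
    Let $R\rightarrow S$ be a faithfully flat map of commutative $\bQ$-algebras, let $d\geq 0$, and
    assume that all flat $R$-modules have projective dimension at most $d$. For $m>2d$, the
    following hold in $\CAlg(\D(R))$.
    \begin{enumerate}
        \item[{\em (i)}] The algebra $T_m$ is equivalent to the split square-zero extension
            $R\oplus(S/R)^{\otimes(m+1)}[-m]$.
        \item[{\em (ii)}] If $0\leq n<m-d$, then the transition map $T_m\rightarrow T_n$ factors
            through $R$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $\{A_n\}_n$ be as in Lemma~\ref{lem:model}. By Lemma~\ref{lem:cohomology}, the module
    $F=\HH^m(A_m)\iso(S/R)^{\otimes(m+1)}$ is flat, so it has a projective resolution $P$ of length
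    at most $d$, which we place in degrees $[m-d,m]$. As $A_m^{m+1}=0$ and $\HH^i(A_m)=0$ for
    $0<i<m$, the bottom row of
    \[
    \begin{tikzcd}
        P^{m-d}\arrow{r}\arrow[dashed]{d} & \cdots\arrow{r} & P^m\arrow{r}\arrow[dashed]{d}
            & F\arrow{r}\arrow[equal]{d} & 0\\
        A_m^{m-d}\arrow{r} & \cdots\arrow{r} & A_m^m\arrow{r} & F\arrow{r} & 0
    \end{tikzcd}
    \]
    is exact. Projectivity lets us fill in the dashed arrows from right to left. We obtain a chain
    map $\varphi\colon P\rightarrow A_m$ which is an isomorphism on $\HH^m$, and by
    Lemma~\ref{lem:cohomology} the map
    $$\psi\colon R\oplus P\rightarrow A_m,\qquad(r,x)\mapsto r\cdot 1+\varphi(x),$$
    is a quasi-isomorphism. For homogeneous $x,x'\in P$, the product $\varphi(x)\varphi(x')$ has
    degree at least $2(m-d)>m$ and so is zero. Hence $\psi$ is a map of cdgas. Together with the
    quasi-isomorphism of cdgas $R\oplus P\rightarrow R\oplus F[-m]$, this proves (i).

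    If $n<m-d$, then $A_n$ vanishes in the degrees occupied by $P$. The composite of $\psi$ with
    $A_m\rightarrow A_n$ is therefore equal to $R\oplus P\rightarrow R\rightarrow A_n$. Since
    $\psi$ is an equivalence in $\CAlg(\D(R))$, this proves (ii).
\end{proof}

\begin{theorem}\label{thm:main}
    Let $R$ be a Noetherian $\bQ$-algebra with $\dim R<\infty$ and let $S$ be a faithfully flat
    commutative $R$-algebra. Then $R\rightarrow S$ is $\bE_\infty$-descendable.
\end{theorem}

\begin{proof}
    By the definition of the pro-category, we must show that
    $$\mathop{\mathrm{colim}}_n\,\Map(T_n,B)\rightarrow\Map(R,B)\we\ast$$
    is an equivalence for every $B\in\CAlg(\D(R))$. The Raynaud--Gruson bound
    (Lemma~\ref{lem:flat}) allows us to apply Proposition~\ref{prop:square_zero}. By part (ii), for
    each $n$ there is an $m>n$ such that $\Map(T_n,B)\rightarrow\Map(T_m,B)$ factors through the
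    contractible anima $\Map(R,B)$. The colimit is therefore contractible.
\end{proof}

\begin{example}
    Suppose that $R$ is a field of characteristic $0$ and choose a linear splitting $S=R\oplus V$.
    Then $A_1$ consists of the forms $\omega\in(S\otimes S)\otimes_{\bQ}\Omega$ with
    $\omega(0)\in S\otimes 1$ and $\omega(1)\in 1\otimes S$. One can take for $\psi$ the inclusion
    of the subalgebra $R\oplus(V\otimes V)\,\dt$.
\end{example}

\begin{remark}
    Characteristic $0$ enters only through Lemma~\ref{lem:model}, and
    Proposition~\ref{prop:square_zero}(i) fails without it. For
    $\bF_p\rightarrow\bF_p\times\bF_p$, Lemma~\ref{lem:join} identifies $T_m$ with the cochains on
    the join of $m+1$ two-point sets, an $m$-sphere. For $m\geq 1$, the Steenrod operation of degree
    zero acts as the identity on $\HH^m(T_m)$, whereas it vanishes on $\HH^m$ of the split
    square-zero extension.
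\end{remark}

\section{Projective dimension of flat modules}\label{sec:flat}

The following is~\cite[II, Cor.~3.2.7]{raynaud-gruson}; other proofs appear
in~\cite[Thm.~4.1]{nakamura-yoshino} and~\cite[Thm.~4.9]{nakamura-thompson}. We give an argument to
keep the paper self-contained and claim no novelty for it. It uses Auslander's
lemma~\cite[Prop.~3]{auslander}: if a module is the union of a continuous well-ordered chain of
submodules which starts at $0$ and whose successive quotients have projective dimension at most
$d$, then the module has projective dimension at most $d$.

\begin{lemma}[Raynaud--Gruson]\label{lem:flat}
    Let $d\geq 0$. If $R$ is a commutative Noetherian ring with $\dim R\leq d$ and $F$ is a flat
    $R$-module, then $\pd_RF\leq d$.
\end{lemma}

\begin{proof}
    Some finite product of prime ideals of $R$ is zero, so every $R$-module has a finite filtration
    in which each successive quotient is killed by a prime. If $N$ is killed by $\pfrak$, then
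    $\Ext^i_R(F,N)\iso\Ext^i_{R/\pfrak}(F/\pfrak F,N)$ by flatness. We may thus assume that $R$ is
    a domain, with fraction field $K$. This settles the case $d=0$, and we continue by induction on
    $d$.

    Well-order the nonzero elements of $R$ as $(f_\alpha)_{\alpha<\lambda}$. For
    $\alpha\leq\lambda$, let $F_\alpha$ be obtained from $F$ by inverting all $f_\beta$ with
    $\beta<\alpha$. These flat modules form a continuous chain from $F$ to $F\otimes K$. Refine the
    chain by inserting the modules $f_\alpha^{-j}F_\alpha$, for $j\geq 1$, between $F_\alpha$ and
    $F_{\alpha+1}$. Each successive quotient is now isomorphic to some
    $F_\alpha/f_\alpha F_\alpha$. This is flat over $R/(f_\alpha)$, so by induction its projective
    dimension over that ring is at most $d-1$. Since $\pd_RR/(f_\alpha)\leq 1$, its projective
    dimension over $R$ is at most $d$. Auslander's lemma gives $\pd_R((F\otimes K)/F)\leq d$.

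    The case $F=R$ shows that $\pd_R(K/R)\leq d$, and hence that $\pd_RK\leq d$. As $F\otimes K$
    is a direct sum of copies of $K$, both outer terms vanish in the exact sequence
    $$\Ext^{d+1}_R(F\otimes K,N)\rightarrow\Ext^{d+1}_R(F,N)\rightarrow
    \Ext^{d+2}_R((F\otimes K)/F,N)$$
    for every $R$-module $N$. Therefore $\pd_RF\leq d$.
\end{proof}

\end{document}
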